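# Nonlocal contributions to the $\Xi_{bb}\to\Sigma_b\ell^+\ell^-$ decay in the heavy quark limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing predictions for the flavor-changing neutral current decays of doubly heavy baryons are built from local form factors alone. We calculate the $\Xi_{bb}\to\Sigma_b\ell^+\ell^-$ amplitude away from zero recoil, including the four-quark and chromomagnetic operators, at leading power in $1/m_b$ and lowest order in $\alpha_s$. For $q^2\sim m_b^2$ the nonlocal terms are of the same power as the form factors. The whole amplitude, including the four tensor form factors, is then fixed by the vector and axial form factors of $\Xi_{bb}\to\Sigma_b\ell\bar\nu$. For $q^2\lesssim m_b\Lambda$ the nonlocal terms exceed the local ones by a factor of order $m_b/\Lambda$, and we obtain a light-cone factorization formula for them. In the heavy quark limit the photon pole is therefore governed by the QCD penguin operators rather than by $C_7$.

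## I. INTRODUCTION

Doubly heavy baryons became an experimental subject with the observation of the $\Xi_{cc}^{++}$ [1]. Their decays through flavor-changing neutral currents (FCNC) probe the Standard Model at loop level, in a system where the decaying quark is bound to a second heavy quark.

These decays have been studied in the light-front quark model [2,3] and with light-cone sum rules [4–6]. The closest work is Ref. [5]. There Aliev, Bilmis and Savci obtained the $\Xi_{QQ}\to\Sigma_Q$ tensor form factors from tree-level sum rules. With the vector and axial form factors of Ref. [7], they found $\Xi_{bb}$ branching ratios of order $10^{-8}$.

All these analyses omit the nonlocal matrix elements of the hadronic operators, apart from the factorizable loops in the effective Wilson coefficients. Reference [5] names the omitted terms as an open problem. They have been studied for $B$ mesons [8] and for the $\Lambda_b$ [9] but, to our knowledge, not for any doubly heavy baryon.

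The second heavy quark makes them more important. Away from zero recoil the spectator $b$ quark has to be accelerated, so each form factor needs a hard gluon. A QCD penguin operator acts on both $b$ quarks at once and needs none.

In the present work we obtain three results:

1. The nonlocal amplitude for $q^2\sim m_b^2$, including the charm loop with an off-shell photon and an off-shell gluon, Eq. (14).
2. The determination of this amplitude and of the tensor form factors from the semileptonic form factors, Eqs. (16)–(18).
3. The power-enhanced amplitude at small $q^2$, Eqs. (20)–(22).

We use nonrelativistic factorization [10] and heavy quark spin symmetry [11], which was applied to these baryons at zero recoil in Ref. [12]. Short-distance matching at large recoil was used for doubly heavy systems in Refs. [13,14]. The enhancement has the same origin as the inverse light-quark momentum in $B\to\gamma\ell\nu$ [15], in weak annihilation [8] and in heavy quark recombination [16]. We establish factorization at lowest order, by power counting and explicit matching, and do not claim an all-order proof.

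The amplitude is derived in Section II and evaluated at the photon point in Section III. Section IV contains our conclusions. The spinor algebra and the loop integral are given in the Appendix.

## II. FACTORIZATION OF THE $\Xi_{bb}\to\Sigma_b\ell^+\ell^-$ AMPLITUDE

The effective Hamiltonian is

$$
H_{eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{td}^*\sum_i C_i\,\mathcal O_i . \tag{1}
$$

We take $\mathcal O_{1,\dots,6}$ and the barred coefficients $\bar C_i$ from Ref. [17], and write $C_{7,8,10}$ for the effective coefficients defined there. The operators $\mathcal O_{7,\dots,10}$ carry the usual factor $1/16\pi^2$, and $D_\mu=\partial_\mu+ieQA_\mu+igG_\mu$. The up-quark part of the Hamiltonian is included by replacing each charm-loop function $X(m_c)$ by $X(m_c)+\lambda_u[X(m_c)-X(0)]$, with $\lambda_u=V_{ub}V_{ud}^*/V_{tb}V_{td}^*$.

From now on $m\equiv m_b=1$. The decay amplitude is

$$
\mathcal M=\frac{G_F\alpha}{\sqrt2\pi}V_{tb}V_{td}^*\Big[\Big(C_9^{eff}F^V_\mu+\frac{2C_7}{q^2}F^T_\mu+N_\mu\Big)\bar\ell\gamma^\mu\ell+C_{10}F^V_\mu\,\bar\ell\gamma^\mu\gamma_5\ell\Big]. \tag{2}
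$$

For a polarization vector $e$ with $e\cdot q=0$,

$$
\begin{aligned}
e\cdot F^V&=\langle\Sigma_b|\bar d\,\slashed eP_Lb|\Xi_{bb}\rangle,\qquad e\cdot F^T=\langle\Sigma_b|\bar d\,\slashed e\slashed qP_Rb|\Xi_{bb}\rangle,\\
e\cdot N&=-\frac{16\pi^2}{q^2}\,i\!\int\! d^4x\,e^{iq\cdot x}\langle\Sigma_b|T\{e\cdot j_{em}(x)\sum_{i\le6,\ i=8}C_i\mathcal O_i(0)\}|\Xi_{bb}\rangle .
\end{aligned}\tag{3}
$$

The loops already contained in $C_9^{eff}$ and $C_7$ are excluded from $N$. References [2–6] set $N=0$.

**Kinematics and form factors.** In the heavy quark limit $m_{\Xi_{bb}}=2$ and $m_{\Sigma_b}=1$. Let $v=(1,\mathbf 0)$ and $v'$ be the velocities of the two baryons, and write $a^\pm=a^0\pm a^3$. We define $y$ by $v'^\pm=y^{\pm1}$, and

$$
\begin{gathered}
k=v-v',\qquad q=v+k,\qquad q^\pm=2-y^{\pm1},\qquad y_\pm=\sqrt y\pm1/\sqrt y,\\
\delta=y-1,\qquad \kappa=-k^2=\delta^2/y,\qquad q^2=1-2\kappa,\qquad \rho=1/(1+\kappa).
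\end{gathered}\tag{4}
$$

Zero recoil is $y=1$, and $q^2=0$ is $y=2$.

We use $e_\pm=(0,1,\mp i,0)/2$ and the longitudinal vector $e_0$ with $e_0^\pm=\pm q^\pm$. All spins are quantized along $z$. The amplitudes $H_\pm$ belong to $e_\pm$ and to the baryon transitions $\pm\frac12\to\mp\frac12$. The amplitudes $H_0^\pm$ belong to $e_0$ and $\pm\frac12\to\pm\frac12$. At $q^2=0$, $H_+$ describes a left-handed photon.

Both local matrix elements have the form $\frac12\bar u'[\slashed e(a+b\gamma_5)+\slashed e\slashed q(a'+b'\gamma_5)]u$. In the conventions of Ref. [5],

$$
(a,b,a',b')_V=\big(f_1,-g_1,-\tfrac12f_2,\tfrac12g_2\big),\qquad (a,b,a',b')_T=\big(-\tfrac12q^2f_1^T,-\tfrac12q^2g_1^T,f_2^T,g_2^T\big). \tag{5}
$$

The spinors of the Appendix give

$$
\begin{aligned}
H_+-H_-&=y_-(a+3a'), & H_0^++H_0^-&=-y_-(3a+q^2a'),\\
H_++H_-&=y_+(b'-b), & H_0^+-H_0^-&=y_+(q^2b'-b).
\end{aligned}\tag{6}
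$$

These relations are invertible for $q^2<1$.

**The hadronic side.** We first assume $q^2\gg\Lambda$ and $\kappa\gg\Lambda,\ v_b^2$, where $v_b$ is the relative velocity of the two $b$ quarks. The decay then proceeds through the hard process

$$b(v)\,b(v)\to b(v')\,d(\text{soft})\,\gamma^*(q).$$

All propagators in this process are far off shell, so the amplitude can be expanded in the residual momenta. This gives local operators, the lowest of which has four quark fields.

Additional derivatives cost powers of $v_b$ or $\Lambda$. Operators that involve the light spectator describe the $W$ exchange $bu\to ud$ and photon emission from that quark. They have two more quark fields and are suppressed by $\Lambda^3$.

In the ground state the $bb$ pair has spin one. At zero separation it is therefore a color antitriplet, and $T^A\otimes T^A=-2/3$. The heavy spins decouple at leading power, and the light degrees of freedom conserve $J_z$. Hence

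$$
\langle j_z,\tau|\,d^{\dagger i}_{L,s}\,b^{\dagger j}_{v',\tau'}\,(b^i_vb^j_v)_{S}\,|S',r\rangle\ \propto\ \delta_{\tau\tau'}\,\delta_{SS'}\,\langle\tfrac12r\,\tfrac12s|1j_z\rangle\,\zeta_{rs}(y). \tag{7}
$$

Here $r$ and $j_z$ are the spin projections of the light degrees of freedom in the $\Xi_{bb}$ and the $\Sigma_b$. The index $s$ labels the component of the Weyl field $d_L$. We absorb all common constants, including the factor 2 for identical quarks, into the four soft functions $\zeta_{rs}$.

A hard kernel $K(e)$ maps the triplet states $|{+}{+}\rangle$, $|0\rangle\equiv|{+}{-}\rangle+|{-}{+}\rangle$ and $|{-}{-}\rangle$ to the states $|s\tau\rangle$. It has five independent entries,

$$
\begin{gathered}
k_1=\langle-+|K(e_+)|{+}{+}\rangle,\quad k_2=\langle+-|K(e_+)|{+}{+}\rangle,\quad k_3=\langle--|K(e_+)|0\rangle,\\
k_4=\langle++|K(e_0)|{+}{+}\rangle,\quad k_5=\langle+-|K(e_0)|0\rangle .
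\end{gathered}\tag{8}
$$

A rotation by $\pi$ about the $x$ axis reverses all spins and sends $y\to1/y$, $e_+\to e_-$, $e_0\to-e_0$. The remaining entries are thus $\bar k_{1,2,3}$ and $-\bar k_{4,5}$, where a bar on a function of $y$ means $y\to1/y$.

The baryon spin states are

$$
|\Xi,\pm\rangle=\pm\Big[\sqrt{\tfrac23}\,|{\pm}{\pm}\rangle|\mp\rangle-\sqrt{\tfrac16}\,|0\rangle|\pm\rangle\Big],\qquad
|\Sigma,\pm\rangle=\pm\Big[\sqrt{\tfrac23}\,|{\pm1},\mp\rangle-\sqrt{\tfrac13}\,|0,\pm\rangle\Big].
$$

Inserting them in Eq. (7) and absorbing a factor $-1/6$, we find

$$
\begin{aligned}
H_+&=4\zeta_{--}k_1-2\zeta_{-+}k_2+\zeta_{+-}k_3, & H_0^+&=2\zeta_{-+}k_4+2\zeta_{++}k_5+\zeta_{+-}\bar k_5,\\
H_-&=4\zeta_{++}\bar k_1-2\zeta_{+-}\bar k_2+\zeta_{-+}\bar k_3, & -H_0^-&=2\zeta_{+-}\bar k_4+2\zeta_{--}\bar k_5+\zeta_{-+}k_5 .
\end{aligned}\tag{9}
$$

**The QCD side.** Let $J^\alpha=\bar u(v')\gamma^\alpha u(v)$ be the current of the spectator $b$ quark, and let $U=8\pi\alpha_s/3$. For a local current $\bar d\,\Gamma b$, the gluon attaches either before or after the weak vertex. The two denominators are $q^2-1=2k^2$ and $k^2$, so

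$$
K_\Gamma=\frac{U}{\kappa^2}\Big[\tfrac12\Gamma(\slashed q+1)\slashed J-\slashed J\slashed k\,\Gamma\Big]u . \tag{10}
$$

We write this as $UV/\kappa^2$ for $\Gamma=\slashed eP_L$ and as $UT/\kappa^2$ for $\Gamma=\slashed e\slashed qP_R$.

For $N$ we keep $\mathcal O_{1,2}$ and $\mathcal O_8$ at order $\alpha_s$, and $\mathcal O_{3,\dots,6}$ at tree level. Terms of order $\alpha_sC_{3,\dots,6}$ are dropped, except those contained in the effective coefficients.

The purely left-handed part of $\mathcal O_{3,\dots,6}$ contains two $b_L$ fields coupled to a Lorentz scalar. They form a color sextet and do not contribute. The left-right part has the coefficient $\bar C_5-\bar C_6$ in the antitriplet channel, so we may use a vector current with this coefficient on the spectator line.

Adding the charm loop and $\mathcal O_8$, with outgoing gluon momentum $l$, gives the $bb\to bd$ vertex

$$
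\frac{U}{16\pi^2}\Big[\mathcal Y(l^2)\gamma^\alpha P_L+\frac{2C_8}{l^2}\gamma^\alpha\slashed l P_R\Big]\otimes\gamma_\alpha , \tag{11}
$$

where

$$
\mathcal Y(l^2)=\frac{6\pi}{\alpha_s}(\bar C_5-\bar C_6)+\frac32\bar C_2\,h(l^2),\qquad
h(l^2)=-\frac49-\frac83\int_0^1\!dx\,x\bar x\ln\frac{m_c^2-x\bar x\,l^2-i0}{\mu^2} \tag{12}
$$

and $\bar x=1-x$. Terms proportional to $l^\alpha$ vanish by current conservation.

The photon can be emitted from any of the four legs, each of charge $Q_d=-1/3$. For emission from the decaying quark or the $d$ quark one has $l=-k$. For emission from the spectator line one has $l=v$, and the dipole structure reduces to the vector one because $\slashed vu=u$. With $\Psi=\rho(\slashed k-1)\slashed e\,u$, the resulting structures are

$$
\begin{aligned}
A&=\slashed JP_L\Psi+\frac{\slashed e\slashed q}{q^2}\slashed JP_Lu,\qquad\quad
\kappa\,G=\slashed J\slashed kP_R\Psi+\frac{\slashed e\slashed q}{q^2}\slashed J\slashed kP_Ru,\\
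S&=\gamma^\alpha P_Lu\otimes\bar u(v')\Big[\gamma_\alpha\Psi+\tfrac13\slashed e(2\slashed v+1)\gamma_\alpha u\Big].
\end{aligned}\tag{13}
$$

The only other diagrams at this order have both the photon and the gluon attached to the charm loop. They give the structure $\Omega$ derived in the Appendix.

The coefficient of $\bar\ell\gamma^\mu\ell$ in Eq. (2) is therefore given by Eq. (9) with the kernel

$$
\boxed{\;K=\frac{U}{\kappa^2}\Big[C_9^{eff}V+\frac{2C_7}{q^2}T\Big]+\frac{U}{q^2}\Big\{Q_d\big[\mathcal Y(-\kappa)A+2C_8G+(\mathcal Y(1)+2C_8)S\big]+8Q_c\bar C_2\,\Omega\Big\}\;} \tag{14}
$$

where $Q_c=2/3$. The entries are listed in Table I.

**Table I.** The entries $k_i/\sqrt y$ of the hard kernels, with $s_0=-\frac23\rho\,(1+1/y)$.

| | $i=1$ | $i=2$ | $i=3$ | $i=4$ | $i=5$ |
|---|---|---|---|---|---|
| $V$ | $2q^-$ | $-2\kappa$ | $3-y^{-2}$ | $2q^+/y$ | $(2-\kappa)q^+/y+2\kappa q^-$ |
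| $T$ | $2q^-$ | $-2\kappa q^-$ | $(2-\kappa)q^-$ | $2q^2q^+/y$ | $q^2[1+(q^+)^2]/y$ |
| $A$ | $\frac{2\rho q^+}{y}+\frac2{q^+}$ | $-\frac{2\rho\delta q^+}{y}$ | $\frac2y\big(\rho q^++\frac1{q^+}\big)$ | $4\rho q^-$ | $2\rho q^-(1+q^2)$ |
| $G$ | $\frac2\delta\big(\rho q^-+\frac1{q^+}\big)$ | $-2\rho q^-$ | $\frac2\delta\big(\rho q^-+\frac y{q^+}\big)$ | $4\rho q^-$ | $8\rho q^-$ |
| $S$ | $3s_0$ | $-q^2s_0$ | $(2-\kappa)s_0$ | $2q^2s_0$ | $4q^2s_0$ |
| $\Omega$ | $t_1/\delta$ | $R^+/\delta$ | $(t_1-R^-)/\delta$ | $0$ | $2\kappa q^2t_0/\delta$ |

The loop functions in the last row are

$$
\begin{gathered}
t_1=(2-7\kappa)I_0-2q^2I_1+3\kappa I_2,\qquad t_0=\tfrac52I_0-\tfrac32I_1-I_2,\\
R=\kappa I_2\,q-q^2I_1\,k-\tfrac32\kappa I_0\,(q+k),\\
(I_0,I_1,I_2)=\int_0^1\!dz\int_0^{\bar z}\!dx\,\frac{(xz,\ x\bar x,\ z\bar z)}{m_c^2-x\bar x\,q^2+\kappa z(\bar z-3x)-i0}.
\end{gathered}\tag{15}
$$

The two parts of Eq. (14) multiply the same soft functions and are of the same power in $1/m_b$.

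Three checks can be made:

- The running $dC_4/d\ln\mu\supset\alpha_s\bar C_2/3\pi$ changes the first term of $\mathcal Y$ by $-\frac43\bar C_2$ per unit of $\ln\mu$. This cancels the scale dependence of the loop.
- The longitudinal entries of $S$ and $\Omega$ vanish at $q^2=0$, as electromagnetic gauge invariance requires.
- As $y\to1$ one finds $T\to V$, and the nonlocal terms become relatively of order $\kappa^{3/2}$. The result thus joins the low-recoil relations of Ref. [18].

**Elimination of the soft functions.** In the rest of this paragraph, $k_i$ and $H$ refer to the kernel $V$. By Eq. (6), these four amplitudes are equivalent to $f_{1,2}$ and $g_{1,2}$. Equation (9) gives

$$
\bar k_5H_++2k_1H_0^-=-P\zeta_{+-}-Q\zeta_{-+},\qquad k_5H_--2\bar k_1H_0^+=-\bar Q\zeta_{+-}-\bar P\zeta_{-+}, \tag{16}
$$

with

$$
\begin{aligned}
P&=4k_1\bar k_4-k_3\bar k_5=12y^2+13y-20+18y^{-1}-16y^{-2}+5y^{-3},\\
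Q&=2(k_1k_5+k_2\bar k_5)=4\,(4y^3-15y^2+17y-4+y^{-1}-y^{-2}).
\end{aligned}
$$

The determinant of this system is

$$
\begin{aligned}
P\bar P-Q\bar Q&=80-256\kappa-344\kappa^2+1568\kappa^3+809\kappa^4+124\kappa^5\\
&=(\kappa-0.3)^2(1568\kappa+596.8)+(26.288-39.04\kappa)+809\kappa^4+124\kappa^5 .
\end{aligned}\tag{17}
$$

It is positive throughout $0\le\kappa\le\frac12$, so Eq. (16) determines $\zeta_{+-}$ and $\zeta_{-+}$. Since $k_5,\bar k_5>0$, the amplitudes $H_0^\pm$ then determine $\zeta_{++}$ and $\zeta_{--}$.

The semileptonic form factors therefore fix all four tensor form factors and all four nonlocal amplitudes, with no further hadronic input. The local kernels are regular at $q^2=0$, so the tensor relations extend to that point. There they give $H_-^T=0$ and $H_+^T=\frac{21}{23}H_+-\frac{38}{23}H_--\frac{16}{69}H_0^-$, that is,

$$
f_2^T(0)=g_2^T(0)=\frac{150f_1(0)-177f_2(0)-70g_1(0)-51g_2(0)}{276}. \tag{18}
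$$

**Small $q^2$.** Only one propagator in Eq. (13) becomes singular as $q^2\to0$. It belongs to the $d$ quark between the weak vertex and the photon. If the momentum $p_d$ of the soft quark is restored, its denominator is $q^-(q^++p_d^+)+O(\Lambda^2)$. For $q^+\lesssim\Lambda$ the dependence on $p_d^+$ cannot be expanded.

This quark travels along $n=(1,0,0,-1)$, and the soft gluons attached to it form a Wilson line $[tn,0]$. Replacing $d_L^\dagger(0)$ in Eq. (7) by $d_L^\dagger(tn)[tn,0]$ defines light-cone functions through

$$
\zeta_{rs}\to\int d\omega\,e^{i\omega t}\phi_{rs}(\omega),\qquad \int d\omega\,\phi_{rs}(\omega)=\zeta_{rs}. \tag{19}
$$

We assume that the $\phi_{rs}$ are Hölder continuous, so that the convolutions below exist.

Current conservation allows us to replace $e_0$ by $e_0+q$. This vector is proportional to $q^+$, so all other diagrams give a longitudinal amplitude free of the photon pole. The factor $\slashed e\slashed q/q^2$ acts on the $d$-quark spin as

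- $\sigma_-/q^+$ for $e_+$,
- $1+\sigma_3$ for $e_0+q$,
- $\sigma_+/q^-$ for $e_-$, which is not enhanced.

The first two select $s=+$ at the weak vertex. Including the prefactor of Eq. (14), the vertex gives $w_1$ for $|{+}{+}\rangle\to|{+}{+}\rangle$ and $w_0$ for $|0\rangle\to|{+}{-}\rangle$, where

$$
w_1=\frac{2Q_dU\sqrt y}{q^2}\Big[\mathcal Y(-\kappa)+\frac{2C_8}{\delta}\Big],\qquad w_0=\frac{2Q_dU}{q^2\sqrt y}\Big[\mathcal Y(-\kappa)+\frac{2y^2C_8}{\delta}\Big]. \tag{20}
$$

Keeping $p_d^+=\omega$ multiplies these terms by $q^+/(q^++\omega+i0)$. Thus one has to add to the amplitudes obtained from Eq. (14)

$$
\boxed{\begin{gathered}
\Delta H_+=\frac{4w_1\eta_{--}+w_0\eta_{+-}}{q^+},\qquad \Delta H_-=0,\\
\Delta H_0^+=4w_1\eta_{-+}+4w_0\eta_{++},\qquad \Delta H_0^-=-2w_0\eta_{-+},\\
\eta_{rs}=-\int d\omega\,\frac{\omega\,\phi_{rs}(\omega)}{q^++\omega+i0}.
\end{gathered}}\tag{21}
$$

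For $q^+\gg\Lambda$ this is a power correction. For $q^+\lesssim\Lambda$ it cancels the spurious $1/q^+$ singularities of Eq. (14). It leaves terms proportional to $\int d\omega\,\phi_{rs}/(q^++\omega+i0)\sim\zeta_{rs}/\Lambda$, which exceed the local terms by $m_b/\Lambda$.

No other contribution is of this size. In the power counting of soft-collinear effective theory [19], each further energetic field at the hard vertex costs at least $(\Lambda/m_b)^{1/2}$. So does each further soft quark attached to the energetic line. The term above has the minimum number of both. We do not calculate its power corrections, which in this region are of the same order as the unenhanced terms.

At $q^2=0$ we restore the mass and define

$$\frac1{\lambda_r}=\frac1{\zeta_{r-}}\int d\omega\,\frac{\phi_{r-}(\omega)}{\omega+i0}.$$

The enhanced term is then equivalent to the replacements

$$
C_7\to C_7-\frac{\mathcal Y+2C_8}{36}\,\frac{m_b}{\lambda_r}\quad\text{in }k_1,\qquad
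C_7\to C_7-\frac{\mathcal Y+8C_8}{54}\,\frac{m_b}{\lambda_r}\quad\text{in }k_3 . \tag{22}
$$

Here $\mathcal Y=\mathcal Y(-\frac12)$, and $r$ is the first index of the accompanying soft function. The two shifts differ, so the effect cannot be absorbed into a universal $C_7$.

## III. NUMERICAL ANALYSIS

For massless leptons, Eq. (2) and isospin symmetry give

$$
\frac{d\Gamma(\Xi_{bb}^0\to\Sigma_b^0\ell^+\ell^-)/dq^2}{d\Gamma(\Xi_{bb}^0\to\Sigma_b^+\ell^-\bar\nu)/dq^2}=\frac{\alpha^2}{16\pi^2}\Big|\frac{V_{tb}V_{td}}{V_{ub}}\Big|^2\Big[|C_{10}|^2+\frac{\|H\|^2}{\|H^V\|^2}\Big]. \tag{23}
$$

Here $H$ is the full amplitude of Eqs. (14) and (21), $H^V$ belongs to $F^V$, and

$$\|H\|^2=2|H_+|^2+2|H_-|^2+\big(|H_0^+|^2+|H_0^-|^2\big)/q^2 .$$

For $q^2\gg m_b\Lambda$ the right-hand side of Eq. (23) depends only on ratios of semileptonic form factors. It does not apply locally near the vector meson resonances.

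We now evaluate the closed formulas at $q^2=0$. At $\mu=m_b=4.8$ GeV, Ref. [17] gives $\alpha_s=0.214$ and

$$\bar C_2=1.052,\qquad \bar C_5-\bar C_6=0.046,\qquad C_7=-0.304,\qquad C_8=-0.167 .$$

We take $m_c=1.4$ GeV and omit the $\lambda_u$ terms. Then $\mathcal Y(-\frac12)=4.54$, of which $4.05$ comes from the QCD penguin operators, and $\mathcal Y(1)=4.98+2.09i$. Equation (A5) gives $I_0=-0.074+0.553i$ and $I_2=0.271+0.851i$. The resulting contributions are shown in Table II.

**Table II.** Contributions to the left-handed photon amplitude at $q^2=0$, in units of $\sqrt2\,U/q^2$.

| Source | $k_1$ | $k_2$ | $k_3$ |
|---|---|---|---|
| $\mathcal O_7$ (the only term in Refs. [2–6]) | $-7.30$ | $3.65$ | $-5.47$ |
| Photon from the $d$ quark | $-2.81\,m_b/\lambda_r$ | $0$ | $-1.07\,m_b/\lambda_r$ |
| Photon from the decaying $b$ quark | $0.22$ | $-0.22$ | $0.22$ |
| Photon from the spectator $b$ quark | $3.09+1.40i$ | $0$ | $1.55+0.70i$ |
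| Photon from the charm loop | $2.91+2.51i$ | $-0.31+2.33i$ | $1.14+3.58i$ |

Even the unenhanced spectator and charm-loop terms are a sizable fraction of the $\mathcal O_7$ term. The shifts in Eq. (22) are $-0.56\ \mathrm{GeV}/\lambda_r$ and $-0.28\ \mathrm{GeV}/\lambda_r$, to be compared with $C_7=-0.304$.

One amplitude involves a single soft function. The transition to a $\Sigma_b^*$ with $J_z=-\frac32$ is proportional to $\zeta_{--}k_3$. Its enhanced part is therefore $0.94\ \mathrm{GeV}/\lambda_-$ times its $\mathcal O_7$ part, whatever the other soft functions are.

For the $\Sigma_b$ we give a model illustration, which is not part of the derivation. Suppose that the $d$ quark is created at rest in the $\Sigma_b$ frame, so that $\zeta_{--}=\zeta_{+-}=2\zeta_{-+}$ at $y=2$, and that $\lambda_\pm=\lambda$. Then

$$
\frac{H_+}{H_+|_{\mathcal O_7}}=1+\frac{1.54\ \mathrm{GeV}}{\lambda}-(0.74+0.46i). \tag{24}
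$$

The component $\omega$ is twice as large in the $\Xi_{bb}$ frame as in the $\Sigma_b$ frame. A real inverse moment of $0.3$–$0.5$ GeV in the latter corresponds to $\lambda=0.6$–$1.0$ GeV. The photon-pole rate then increases by a factor of 3 to 8. It increases by a factor of 6 to 13 if one drops the last term, which is of the same order as the uncalculated corrections.

This affects the $e^+e^-$ mode most. In Ref. [5] its branching ratio exceeds that of the $\mu^+\mu^-$ mode by $0.8\times10^{-8}$, and such a difference arises mainly from the photon pole.

These numbers have large power corrections. With the masses used in Ref. [5], $2(v\cdot v'-1)$ equals $0.32$ at $q^2=0$ instead of $1/2$. Using this value in the factor $1/\kappa^2$ would raise the local terms by a factor of 2.5. The nonlocal terms would still be comparable with them.

## IV. CONCLUSION

We have calculated the $\Xi_{bb}\to\Sigma_b\ell^+\ell^-$ amplitude away from zero recoil, at leading power and lowest order in $\alpha_s$, including the nonlocal terms omitted in earlier work. For $q^2\sim m_b^2$ these terms are of leading power. Together with the tensor form factors, they are fixed by the semileptonic form factors. For $q^2\lesssim m_b\Lambda$ they dominate in the heavy quark limit, so a calculation of the local form factors alone, however accurate, does not determine the rate.

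The same kernels apply to $\Lambda_b$ and $\Sigma_b^*$ final states and to the $b\to s$ transitions. Only the CKM factors, the spin coefficients and the soft functions change.

We have not calculated the soft functions and therefore give no absolute branching ratio. We also make no prediction for $\Xi_{cc}$ decays, where the gluon virtuality stays below 1 GeV$^2$. A nonperturbative determination of $\lambda_\pm$ is the main input still needed at small $q^2$.

## APPENDIX: EVALUATION OF THE HARD KERNELS

We use the chiral representation, with $a\cdot\bar\sigma=a^0+\mathbf a\cdot\boldsymbol\sigma$ and $a\cdot\sigma=a^0-\mathbf a\cdot\boldsymbol\sigma$. The Pauli matrices $\sigma_i$ act on the decaying line and $\tau_i$ on the spectator line. The spinors are $u(v)=(\xi,\xi)$ and $u(v')=(y^{-\tau_3/2}\xi,\,y^{\tau_3/2}\xi)$. The field $d_L^\dagger$ selects the lower components.

Let $\mathcal P$ exchange the two spins. The identities $\bar\sigma^\alpha\tau_\alpha=2\mathcal P$ and $\bar\sigma^\alpha\bar\tau_\alpha=2(1-\mathcal P)$ give

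$$
J\cdot\bar\sigma=2y^{\tau_3/2}\mathcal P+2y^{-\tau_3/2}(1-\mathcal P). \tag{A1}
$$

The matrix $J\cdot\sigma$ follows by $y\to1/y$. Define $B=(J\cdot\bar\sigma)(k\cdot\sigma)$ and $E=(e\cdot\bar\sigma)(q\cdot\sigma)$. On triplet states $\mathcal P=1$, and Eqs. (10) and (13) become

$$
\begin{aligned}
V&=(e\cdot\bar\sigma)\big[y^{-\tau_3/2}+(q\cdot\sigma)y^{\tau_3/2}\big]-B\,(e\cdot\bar\sigma),\\
T&=E\big[y^{\tau_3/2}+(q\cdot\bar\sigma)y^{-\tau_3/2}\big]-BE,\\
A&=(J\cdot\bar\sigma)\Psi_L+E\,(J\cdot\bar\sigma)/q^2,\qquad \kappa G=B\Psi_R+EB/q^2,\\
S&=2y^{-\tau_3/2}(\Psi_L^{(\tau)}-\Psi_L)+2y^{\tau_3/2}\Psi_R+\tfrac43y^{\tau_3/2}\,e\cdot\tau+\tfrac23y^{-\tau_3/2}\,e\cdot\bar\tau .
\end{aligned}\tag{A2}
$$

The superscript $(\tau)$ means $\sigma\to\tau$. The required matrices are:

- For $e_+$: $e\cdot\bar\sigma=-e\cdot\sigma=\sigma_-$, $\ \Psi_L=\rho q^+\sigma_-$, $\ \Psi_R=-\rho q^-\sigma_-$.
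- For $e_0$: $e\cdot\bar\sigma=\mathrm{diag}(q^+,-q^-)$, $\ \Psi_{L,R}=\rho\,(y-1/y\pm q^2\sigma_3)$.

Taking the matrix elements (8) gives the first five rows of Table I.

The charm loop is Rosenberg's triangle [20], which also appears in the two-loop corrections to $b\to s\ell^+\ell^-$ [21]. We derive the form needed here.

Consider vector fields $e_1$ and $e_2$ with incoming momenta $l_1$ and $l_2$. Inserting $\mathcal O_2$ gives $\bar d\slashed LP_Lb$. After Feynman parametrization, the term with five gamma matrices in one diagram is

$$
-\frac1{8\pi^2}\int\frac{dx\,dz}{\Delta}\,\slashed p_2\slashed e_2\slashed p_0\slashed e_1\slashed p_1 ,
$$

where

$$
p_0=zl_2-xl_1,\quad p_1=p_0+l_1,\quad p_2=p_0-l_2,\quad \Delta=m_c^2-x\bar x\,l_1^2-z\bar z\,l_2^2-2xz\,l_1\!\cdot l_2 .
$$

The crossed diagram cancels the rank-one part and doubles the antisymmetrized product of three gamma matrices, which we denote by $\gamma[a,b,c]$. Contracting $e_{1,2}$ with the momenta gives the first line below. Conservation of the two vector currents then fixes the second line:

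$$
\begin{aligned}
2\pi^2\slashed L={}&\gamma[e_1,l_1,l_2]\;e_2\!\cdot(I_0l_1+I_2l_2)-\gamma[e_2,l_1,l_2]\;e_1\!\cdot(I_1l_1+I_0l_2)\\
&+(I_0\,l_1\!\cdot l_2+I_2l_2^2)\,\gamma[e_1,e_2,l_1]-(I_0\,l_1\!\cdot l_2+I_1l_1^2)\,\gamma[e_1,e_2,l_2].
\end{aligned}\tag{A3}
$$

For $m_c=0$ the divergence of $L^\mu$ reproduces the anomaly of the left-handed current.

We now set $e_1=e$, $l_1=-q$, $e_2=J$ and $l_2=k$. The gluon propagator and the color factor supply $U/\kappa$. Comparison with Eqs. (3) and (14) gives $\Omega=-2\pi^2\slashed LP_Lu/\kappa$, with

$$
2\pi^2\slashed L=I_0\big\{(J\cdot v)\,\gamma[e,v,k]-(e\cdot v)\,\gamma[J,v,k]\big\}+\gamma[e,J,R]. \tag{A4}
$$

Let $a,b$ lie in the plane of $v$ and $v'$, and let $c,c'$ be transverse. Acting on $P_Lu$,

$$
\gamma[a,b,c]\to\tfrac12(a^+b^--a^-b^+)\,\sigma_3\,(c\cdot\bar\sigma),\qquad \gamma[c,c',a]\to-\tfrac12[c\cdot\bar\sigma,c'\!\cdot\bar\sigma]\,(a\cdot\bar\sigma).
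$$

With $J^\pm=2y^{\pm1/2}$ and $J_\perp\!\cdot\bar\sigma=2y_-(\sigma_-\tau_+-\sigma_+\tau_-)$, we obtain

$$
\Omega(e_+)=\frac{t_1\sigma_-+\sigma_3(R\cdot\bar\sigma)\tau_-}{y_-},\qquad \Omega(e_0)=\frac{2\kappa q^2t_0}{y_-}(\sigma_-\tau_++\sigma_+\tau_-).
$$

This is the last row of Table I.

At $q^2=0$ the substitution $x=\bar z(2u+1)/3$ gives $\Delta=m_c^2-z\bar zu$ with $-\frac12\le u\le1$. Define $\beta_u=\sqrt{1-4(m_c^2-i0)/u}$ and $L_u=\ln[(\beta_u+1)/(\beta_u-1)]$. Then

$$
I_2=\tfrac13\big(\beta_{-1/2}L_{-1/2}-\beta_1L_1\big),\qquad I_0=\tfrac13(I_2-1)+\tfrac29m_c^2\big(L_{-1/2}^2-L_1^2\big). \tag{A5}
$$

For large $m_c$ these tend to $1/(12m_c^2)$ and $1/(24m_c^2)$, in agreement with Eq. (15).
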